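\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
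\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Rational quadrics and Oort's conjecture on supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karemaker and Yu proved Oort's conjecture for $p>2$ by exhibiting an explicit locus of principally polarised supersingular abelian varieties with automorphism group $\{\pm1\}$. We give a short proof of their theorem. We show that their locus is defined by a single condition: a certain Lagrangian subspace lies on no quadric defined over $\F_{p^2}$. Every automorphism $\gamma$ gives a quadratic form $\la w,\gamma w\ra$ which vanishes on this subspace. Hence $\gamma$ is an involution modulo $p$, and the theorem follows without computing any endomorphism ring. With cubics in place of quadrics, the method also proves Viehmann's theorem for $p=2$ and $g\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

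Fix a prime $p$, an integer $g\ge2$ and an algebraically closed field $k$ of characteristic $p$. We write $\calA_g$ for the moduli space of principally polarised abelian varieties of dimension $g$ over $\ol\F_p$, and $\calS_g\subseteq\calA_g$ for its supersingular locus. The automorphism group of a point $(X,\lambda)\in\calA_g(k)$ is finite and contains $-1$. Oort's conjecture \cite[Question~4]{EMO} predicts that it equals $\{\pm1\}$ at the geometric generic point of each irreducible component of $\calS_g$.

For odd $p$, the case $g=2$ is due to Ibukiyama \cite{Ibu} and to Karemaker and Pries \cite{KP}, the case $g=3$ to Karemaker, Yobuko and Yu \cite{KYY}, and the case $g=4$ to Dragutinovi\'c \cite{Dra} and to Karemaker and Yu \cite{KY1}. The last paper also covers all even $g$ when $p\ge5$. For $p=2$ the conjecture fails in dimensions $2$, $3$ and $4$; see \cite{Ibu}, \cite{KYY} and \cite[Theorem~7.1]{KY1}.

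Viehmann \cite{Vie} settled all remaining cases, using explicit coordinates on the locus of $a$-number one in the Rapoport--Zink space. Karemaker and Yu \cite{KY2} then found a shorter proof for $p>2$, based on a family of dimension $g-1$. Shimada and Takamatsu obtained the conjecture for $p\ge5$ from the geometry of affine Deligne--Lusztig varieties \cite{ST1}. They later computed, for every $p$, the dimension of the locus in $\calS_g$ with extra automorphisms \cite{ST2}, using dimension formulae for such varieties and for PEL moduli spaces.

In this paper we give a simpler proof of the results of \cite{KY2}, which we now state. Let $g\ge3$, let $E$ be a supersingular elliptic curve, and let $\mu$ be a principal polarisation of $E^g$. The moduli space $\calP_\mu$ classifies chains of polarised isogenies
\begin{equation}\label{eq:chain}
(E^g,p\mu)\xrightarrow{\ \rho_2\ }(Y_1,\lambda_1)\xrightarrow{\ \rho_1\ }(Y_0,\lambda_0)
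\end{equation}
with $\ker\rho_2\simeq\alpha_p^{g-1}$, $\ker\rho_1\simeq\alpha_p$ and $\ker\lambda_1\simeq\alpha_p^2$. The polarisation $\lambda_0$ is then principal. The space $\calP_\mu$ is a $\bbP^1$-bundle, with a distinguished section $T$, over the Fermat hypersurface $\calF\subseteq\bbP^{g-1}$ of degree $p+1$. Let $\calF^0$ be the set of points of $\calF$ which lie on no quadric defined over $\F_{p^2}$, and let $\calP'_{\mu,\calF^0}$ be the part of $\calP_\mu\setminus T$ above $\calF^0$. It contains a divisor $\calD$, which we recall in Definition~\ref{def:D}. The main theorem of \cite{KY2} is the following.

\begin{introtheorem}\label{thm:A}
Suppose that $g\ge3$ and $p>2$. If the chain \eqref{eq:chain} is a $k$-point of $\calP'_{\mu,\calF^0}\setminus\calD$, then $\Aut(Y_0,\lambda_0)=\{\pm1\}$.
\end{introtheorem}

Let $\pr_0:\calP_\mu\to\calS_g$ send a chain to $(Y_0,\lambda_0)$. Let $\calT_g$ and $\calU$ be the unions, over the finitely many isomorphism classes of $\mu$, of $\pr_0(\calP_\mu)$ and of $\pr_0(\calP'_{\mu,\calF^0}\setminus\calD)$, respectively.

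\begin{introtheorem}\label{thm:B}
Suppose that $g\ge3$ and $p>2$. Then $\calT_g$ is closed of pure dimension $g-1$, the subset $\calU$ is open and dense in it, and both are stable under prime-to-$p$ Hecke correspondences. All points of $\calU$ have $a$-number $g-2$ and automorphism group $\{\pm1\}$.
\end{introtheorem}

\begin{introtheorem}\label{thm:C}
If $p$ is odd, then Oort's conjecture holds in every dimension $g\ge2$.
\end{introtheorem}

The idea is as follows. The Dieudonn\'e module of $Y_0$ defines a Lagrangian subspace $\ol M$ in the Dieudonn\'e module $k^{2g}$ of $E^g[p]$. We show that the three conditions in Theorem~\ref{thm:A} amount to one: \emph{$\ol M$ lies on no quadric of $k^{2g}$ defined over $\F_{p^2}$}. An automorphism $\gamma$ acts on $k^{2g}$ by a symplectic matrix over $\F_{p^2}$, and the quadratic form $\la w,\gamma w\ra$ vanishes on $\ol M$. So this form is zero, which means that $\gamma^2=1$ on $k^{2g}$. Involutions are then easy to exclude.

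The family $\calP_\mu$, the use of quadrics in $\bbP^{g-1}$, and the plan of reducing modulo $p$ and then specialising all come from \cite{KY2}. The relation $\sum b_{ij}t_it_j=0$ which ends the proof there is the unipotent case of the vanishing above. What is new is to apply this vanishing to an arbitrary automorphism from the start. The proof of Theorem~\ref{thm:A} then needs neither the $a$-number strata and the minimal isogeny \cite[2.6--2.10]{KY2}, nor the relative endomorphism algebras and the matrix groups attached to $E^g$ and $Y_1$ \cite[3.1--3.3]{KY2}, nor the change of basis by a Moore matrix. It uses only Dieudonn\'e theory and Minkowski's lemma.

To deduce Theorem~\ref{thm:C} we use the description of the components of $\calS_g$ by Li and Oort \cite{LO}, but not the transitivity of Hecke correspondences on them. As in \cite{KY2}, the case $g=2$ is taken from earlier work.

The method also reaches characteristic two, which is not treated in \cite{KY2}. It gives a short proof of the remaining part of Viehmann's theorem.

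\begin{introtheorem}\label{thm:D}
If $p=2$, then Oort's conjecture holds in every dimension $g\ge5$.
\end{introtheorem}

Section~\ref{sec:P} describes the locus of Theorem~\ref{thm:A} in terms of quadrics. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:aut}. Section~\ref{sec:two}, on which nothing else depends, proves Theorem~\ref{thm:D}.

\section{The moduli space $\calP_\mu$ and rational quadrics}\label{sec:P}

\subsection{Set-up}

Let $g\ge3$. Let $W=W(k)$ be the ring of Witt vectors and $\sigma$ its Frobenius. Let $L$ be the contravariant Dieudonn\'e module of $E^g$, and put $N=L[1/p]$. The polarisation $\mu$ induces a perfect alternating pairing $\la\,,\ra$ on $L$ such that $\la\sfF w,w'\ra=\la w,\sfV w'\ra^\sigma$. As in \cite[\S2.1]{KY2} (cf.~\cite[Proposition~6.1]{LO}), we fix a basis $e_1,\dots,e_g,f_1,\dots,f_g$ of $L$ with
\begin{gather*}
\sfF e_i=-\sfV e_i=f_i,\qquad \sfF f_i=-\sfV f_i=-pe_i,\\
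\la e_i,f_j\ra=\delta_{ij},\qquad \la e_i,e_j\ra=\la f_i,f_j\ra=0.
\end{gather*}
Put $\ol L=L/pL$, and write $\ol M$ for the image in $\ol L$ of a submodule $M\subseteq L$.

We call a form or a linear map on $\ol L$ (resp.\ on $N$) \emph{rational} if its coefficients in this basis lie in $\F_{p^2}$ (resp.\ in $W(\F_{p^2})[1/p]$). The operator $-p^{-1}\sfF^2$ acts on coordinates by $\sigma^2$. Therefore \emph{every linear map $N\to N$ which commutes with $\sfF$ is rational}.

We write vectors as pairs $(x,z)=\sum x_ie_i+\sum z_if_i$. We put $x\cdot z=\sum x_iz_i$, $x^{(q)}=(x_i^q)_i$ and $x^\perp=\{z: x\cdot z=0\}$. On $\ol L=k^g\oplus k^g$ we have
\[
\la(x,z),(x',z')\ra=x\cdot z'-z\cdot x',\qquad \sfF(x,z)=(0,x^{(p)}),\qquad \sfV(x,z)=(0,-x^{(1/p)}).
\]

A chain \eqref{eq:chain} corresponds to Dieudonn\'e lattices $M\subseteq M_1\subseteq L$, quasi-polarised by $p^{-1}\la\,,\ra$. The condition on $\rho_2$ says that $M_1$ is the preimage of $kt\oplus k^g$ for some $t\in k^g\setminus\{0\}$. Its dual lattice is then the preimage of $0\oplus t^\perp$. The condition on $\lambda_1$ says that $\sfF$ and $\sfV$ map $M_1$ into its dual. This means that $t\cdot t^{(p)}=0$, which is the equation of $\calF$. Finally, $M$ is any lattice strictly between $M_1$ and its dual. Thus $M$ contains $pL$ and $\ol M$ is Lagrangian. Either $\ol M=0\oplus k^g$, which defines the section $T$, or
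\begin{equation}\label{eq:M}
\ol M=k\,(t,s)+(0\oplus t^\perp)\qquad\text{for some } s\in k^g.
\end{equation}
If $t\in\calF^0$, then $t\cdot t\ne0$, so we may take $s=ut$ for a unique $u\in k$. These are the coordinates $(t,u)$ on $\calP'_{\mu,\calF^0}$ used in \cite{KY2}.

\begin{definition}\label{def:D}
Let $p>2$. The divisor $\calD\subseteq\calP'_{\mu,\calF^0}$ consists of the points $(t,u)$ such that $u\,(t\cdot t)=q(t)$ for some quadratic form $q$ over $\F_{p^2}$, possibly zero.
\end{definition}

\begin{remark}
This agrees with \cite[Definition~3.4]{KY2}. There, $(t,u)\in\calD$ means that $u=d_B$ for a symmetric matrix $B\in\Mat_g(\F_{p^2})$, where $d_B$ is the scalar with $Bt\equiv d_B\,t \pmod{t^\perp}$. This congruence says exactly that $d_B\,(t\cdot t)=t\cdot Bt$.
\end{remark}

\subsection{General points of $\calP_\mu$}

\begin{definition}
A point $y\in\calP_\mu(k)$ is \emph{general} if no nonzero rational quadratic form on $\ol L$ vanishes on $\ol M$. In that case no nonzero rational linear form vanishes on $\ol M$ either, since its square would.
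\end{definition}

\begin{lemma}\label{lem:exist}
General points exist.
\end{lemma}

\begin{proof}
As $g\ge3$, the hypersurface $\sum x_i^{p+1}=0$ in $\ol L$ is irreducible of degree $p+1>2$. So it has a point $(t,s)$ outside the finitely many rational quadrics. Define $\ol M$ by \eqref{eq:M}.
\end{proof}

\begin{proposition}\label{prop:general}
Let $p>2$. The general points of $\calP_\mu$ are exactly the points of $\calP'_{\mu,\calF^0}\setminus\calD$.
\end{proposition}

\begin{proof}
Let $(t,u)\in\calP'_{\mu,\calF^0}\setminus\calD$, and suppose that the rational quadratic form
\[ q(x,z)=q_1(x)+z\cdot Cx+q_2(z),\qquad C\in\Mat_g(\F_{p^2}), \]
vanishes on $\ol M$. The $g\ge3$ coordinates of $t$ are linearly independent over $\F_{p^2}$, so $t\notin\bbP^{g-1}(\F_{p^4})$. Hence the hyperplane $t^\perp$ has at least three distinct conjugates under $\sigma^2$. The form $q_2$ vanishes on all of them, so $q_2=0$. Evaluating $q$ at $(t,ut+z)$ for all $z\in t^\perp$ now gives
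\[ Ct\in kt\qquad\text{and}\qquad q_1(t)+u\,(t\cdot Ct)=0. \]
By the first relation, the rational quadratic forms $x_i(Cx)_j-x_j(Cx)_i$ vanish at $t\in\calF^0$, so they are zero. Thus every nonzero vector is an eigenvector of $C$, and $C$ is a scalar $c\in\F_{p^2}$. The second relation then forces $c=0$ because $(t,u)\notin\calD$, and $q_1=0$ because $t\in\calF^0$.

Conversely, the form $x_1^2$ vanishes on $\ol M$ if $y\in T$, the form $q_1(x)$ does if $q_1(t)=0$, and the form $q_1(x)-x\cdot z$ does if $q_1(t)=u\,(t\cdot t)$.
\end{proof}

\section{Automorphisms in odd characteristic}\label{sec:aut}

\subsection{Automorphisms of general points}

By an \emph{automorphism} of a Dieudonn\'e lattice $M\subseteq N$ we mean a linear map $\gamma:N\to N$ with $\gamma M=M$ which preserves $\la\,,\ra$ and commutes with $\sfF$, hence also with $\sfV$. Such a map is rational.

\begin{lemma}\label{lem:int}
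Let $M\subseteq L$ be a submodule such that $\ol M$ lies in no rational hyperplane. If $\gamma:N\to N$ is a rational linear map and $\gamma M\subseteq L$, then $\gamma L\subseteq L$.
\end{lemma}

\begin{proof}
Let $n\ge0$ be minimal with $p^n\gamma L\subseteq L$. If $n>0$, then $p^n\gamma$ reduces to a nonzero rational matrix which kills $\ol M$. A nonzero row of it gives a rational hyperplane containing $\ol M$.
\end{proof}

\begin{lemma}[Minkowski]\label{lem:mink}
Let $\gamma\in\GL_n(W)$ have finite order. If $p>2$ and $\gamma\equiv1\pmod p$, or if $p=2$ and $\gamma\equiv1\pmod4$, then $\gamma=1$.
\end{lemma}

\begin{proof}
Otherwise some power of $\gamma$ has prime order $\ell$. Write it as $1+p^rA$ with $A$ integral and nonzero modulo $p$. Since $r(p-1)\ge2$, the binomial theorem gives $0=(1+p^rA)^\ell-1\equiv\ell p^rA\pmod{\ell p^{r+1}}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:local}
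Let $p>2$, and let $M$ be the lattice of a general point of $\calP_\mu$. Then $\pm1$ are the only automorphisms of $M$ of finite order.
\end{theorem}

\begin{proof}
Let $\gamma$ be such an automorphism. By Lemma~\ref{lem:int} it acts on $\ol L$, where we now work. As $\ol M$ is isotropic and stable under $\gamma$, the rational quadratic form $\la w,\gamma w\ra$ vanishes on $\ol M$. Hence it is zero. Its associated bilinear form is then zero as well, that is, $\la\gamma w,w'\ra=\la w,\gamma w'\ra$ for all $w,w'\in\ol L$. Therefore
\[ \la\gamma^2w,w'\ra=\la\gamma w,\gamma w'\ra=\la w,w'\ra, \]
and $\gamma^2=1$ on $\ol L$.

By \eqref{eq:M}, the image of $\ol M$ in $\ol L/\sfV\ol L$ is a line. So $\gamma$ acts on this line by a sign, and after replacing $\gamma$ by $-\gamma$ if necessary, the sign is $+1$. The rational linear map $\gamma-1:\ol L\to\ol L/\sfV\ol L$ then kills $\ol M$, so it is zero. Thus $(\gamma-1)\ol L\subseteq\sfV\ol L$, and $(\gamma-1)^2\ol L\subseteq\sfV^2\ol L=0$. But $(\gamma-1)^2=-2(\gamma-1)$ on $\ol L$. Hence $\gamma\equiv1\pmod p$, and $\gamma=1$ by Lemma~\ref{lem:mink}.
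\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $\Aut(Y_0,\lambda_0)$ is finite and acts faithfully on $M$. Apply Proposition~\ref{prop:general} and Theorem~\ref{thm:local}.
\end{proof}

\subsection{The subvariety $\calT_g$}

This subsection is not needed for Oort's conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Being a $\bbP^1$-bundle over $\calF$, each $\calP_\mu$ is projective and irreducible of dimension $g-1$. Its general points form a dense open subset, by Lemma~\ref{lem:exist} and Proposition~\ref{prop:general}.

Let $y\in\calP_\mu(k)$ be general and let $y'\in\calP_{\mu'}(k)$. Using the chosen bases, we view their lattices $M$ and $M'$ inside the same $L$. Suppose that $\gamma:M\to M'$ is an isomorphism of Dieudonn\'e modules which respects the pairings up to $\Z_p^\times$. Its determinant is a unit, so $\gamma L=L$ by Lemma~\ref{lem:int}. Hence $y'$ is general too. If $\gamma$ comes from an isomorphism of polarised abelian varieties, then $\gamma L=L$ shows that it lifts to one of the finitely many isomorphisms $(E^g,\mu')\simeq(E^g,\mu)$. So the fibres of the proper map $\coprod_\mu\calP_\mu\to\calS_g$ above $\calU$ are finite and consist of general points. It follows that $\calT_g$ is closed of pure dimension $g-1$, and that $\calU$ is open and dense in it.

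A prime-to-$p$ Hecke translate $(X,\lambda)$ of any $(Y_0,\lambda_0)\in\calT_g(k)$ has the same Dieudonn\'e module, with the same pairing up to $\Z_p^\times$. The lattices $M\subseteq M_1\subseteq L$ therefore define a chain which ends in $(X,\lambda)$. Its first term is superspecial, hence isomorphic to $E^g$ \cite[\S1.6]{LO}, so the chain has the form \eqref{eq:chain} for some $\mu'$. Thus $\calT_g$ is Hecke stable, and so is $\calU$ by the previous paragraph.

At a general point, $t^{(p)}$ and $t^{(1/p)}$ are linearly independent. The operators $\sfF$ and $\sfV$ map the preimage of $0\oplus t^\perp$ onto two distinct sublattices of colength one in $pL$. So $\sfF M+\sfV M$ contains $pL$. Its image in $\ol M$ is spanned by $(0,t^{(p)})$ and $(0,t^{(1/p)})$. Hence the $a$-number $\dim_kM/(\sfF M+\sfV M)$ is $g-2$. The claim on automorphisms is Theorem~\ref{thm:A}.
\end{proof}

\subsection{Oort's conjecture}

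Let $\eta$ be a polarisation of $E^g$ with kernel $E^g[\sfF^{g-1}]$. A \emph{rigid polarised flag type quotient} for $\eta$ is a chain of polarised isogenies
\[ (E^g,\eta)=(X_{g-1},\eta_{g-1})\to\dots\to(X_0,\eta_0) \]
such that, for all $i$ and all $0\le j\le i/2$,
\begin{gather*}
\ker(X_i\to X_{i-1})\simeq\alpha_p^i,\qquad \ker\eta_i\subseteq X_i[\sfF^{i-j}\sfV^j],\\
\ker(E^g\to X_i)=\ker(E^g\to X_0)\cap E^g[\sfF^{g-1-i}].
\end{gather*}
These conditions involve only the quasi-polarised $p$-divisible groups. We use two results of Li and Oort.
\begin{itemize}
\item[(a)] For each $\eta$ these chains form an irreducible variety $\calP'_{g,\eta}$. There are finitely many $\eta$ up to isomorphism, and the images of the morphisms $\calP'_{g,\eta}\to\calS_g$ given by $(X_0,\eta_0)$ cover $\calS_g$ \cite[\S\S4.1--4.3]{LO}.
\item[(b)] Up to isomorphism, the quasi-polarised $p$-divisible group of $(E^g,\eta)$ does not depend on $\eta$ \cite[Proposition~6.1]{LO}.
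\end{itemize}
They reduce the conjecture to a single example; compare the reduction in \cite[Section~2]{Vie}.

\begin{lemma}\label{lem:one}
Let $p$ be any prime. Suppose that for some $(X,\lambda)\in\calS_g(\ol\F_p)$, the only automorphisms of finite order of the quasi-polarised Dieudonn\'e module are $\pm1$. Then Oort's conjecture holds for $(g,p)$.
\end{lemma}

\begin{proof}
By (a), the pair $(X,\lambda)$ is the end of a chain for some $\eta$, and any given irreducible component of $\calS_g$ is the closure of the image of some $\calP'_{g,\eta'}$. Transport the kernels of the chain along an isomorphism $(E^g,\eta)[p^\infty]\simeq(E^g,\eta')[p^\infty]$, which exists by (b). We obtain a chain for $\eta'$. Its end lies on the given component and has the same quasi-polarised Dieudonn\'e module as $(X,\lambda)$, so its automorphism group is $\{\pm1\}$.

This is an open condition. Indeed, on the fine moduli scheme of level $n\ge3$ prime to $p$, the automorphism group of a point is its stabiliser in the finite group $\mathrm{Sp}_{2g}(\Z/n\Z)$, and fixed loci are closed. So the condition holds at the generic point of the component.
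\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $g\ge3$, combine Lemma~\ref{lem:exist}, Theorem~\ref{thm:local} and Lemma~\ref{lem:one}.

The case $g=2$ is \cite[Proposition~7.6]{KP}; we recall why it holds. The locus $\calS_2$ has pure dimension one and finitely many superspecial points. Every other point is the Jacobian of a smooth curve, and has the same automorphism group as that curve. By Igusa's classification \cite[\S8]{Igu}, all but finitely many curves of genus two with more than two automorphisms have a non-hyperelliptic involution. Such an involution gives an isogeny of $2$-power degree from the Jacobian to a product of elliptic curves. As $p$ is odd, a supersingular Jacobian with this property is superspecial. So only finitely many points of $\calS_2$ have extra automorphisms.
\end{proof}

\section{Automorphisms in characteristic two}\label{sec:two}

Let $p=2$ and $g\ge5$. Lemma~\ref{lem:mink} now requires a congruence modulo $4$, so we use quotients of $(E^g,4\mu)$. We also replace the form $\la w,\gamma w\ra$ by $\la w,\gamma\sfF w\ra$, which is cubic on $\ol L$. As in \cite[Section~3]{Vie}, we build a lattice from one vector $v$ by imposing conditions on the pairings $\la v,\sfF^jv\ra$. Put $\Phi=\sum x_i^3$.

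\begin{lemma}\label{lem:cubic}
There is a vector $(t,s)\in\ol L$ with
\begin{equation}\label{eq:three}
t\cdot t^{(2)}=0,\qquad t\cdot s^{(4)}=s\cdot t^{(4)},\qquad t\cdot t^{(8)}=0,
\end{equation}
such that every rational cubic form which vanishes at $(t,s)$ is a scalar multiple of $\Phi$. In particular, $(t,s)$ lies in no rational hyperplane.
\end{lemma}

\begin{proof}
Let $Z$ be the affine scheme $\Phi=\sum x_i^9=0$ in $k^g$. The gradients $x^{(2)}$ and $x^{(8)}$ of the two equations are independent outside the finitely many rational lines. So $Z$ is a complete intersection of dimension $g-2\ge3$, whose singular locus has dimension at most one. It is normal by Serre's criterion, and connected because it is a cone. Hence it is integral, and the only forms of degree at most $3$ which vanish on $Z$ are the scalar multiples of $\Phi$. Choose $t\in Z(k)$ at which no other rational form of degree at most $3$ vanishes.

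The coordinates of $t$ are linearly independent over $\F_4$, so $t\notin\bbP^{g-1}(\F_{16})$. The linear forms $\ell_1(z)=t^{(1/4)}\cdot z$ and $\ell_2(z)=t^{(4)}\cdot z$ are therefore independent. So the middle equation in \eqref{eq:three}, which reads $\ell_1(s)^4=\ell_2(s)$, defines an irreducible quartic in $k^g$. As $P$ runs through the rational cubic forms on $\ol L$, we get finitely many polynomials $P(t,z)$ in $z$, of degree at most $3$. Choose $s$ on the quartic at which none of the nonzero ones vanishes.

If now $P(t,s)=0$, then the coefficients of $P$ as a polynomial in $z$ all vanish at $t$. By the choice of $t$, the form $P$ is a multiple of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $k=\ol\F_2$. We first construct a lattice. Lift the vector $(t,s)$ of Lemma~\ref{lem:cubic} to $v\in L$. By \eqref{eq:three} and $\sfF^2=-2\sigma^2$, we have $\la v,\sfF v\ra\in2W$, and $\la v,\sfF^jv\ra\in4W$ for all $j\ge2$. Adding $2ae_1$ to $v$, with $a\in W$, changes $\frac12\la v,\sfF v\ra$ by $t_1^2\bar a+t_1\bar a^2$ modulo $2$. Since $t_1\ne0$, we may arrange that $\la v,\sfF v\ra\in4W$ as well. The pairing is then divisible by $4$ on the Dieudonn\'e lattice generated by $v$ and $4L$.

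Enlarge this lattice to a Dieudonn\'e lattice $M\subseteq L$ which is maximal subject to $\la M,M\ra\subseteq4W$. Let $M^\vee\subseteq L$ be its dual for $\frac14\la\,,\ra$. If $M^\vee\ne M$, then the commuting nilpotent operators $\sfF$ and $\sfV$ on $M^\vee/M$ both kill some nonzero class $w+M$, and $M+Ww$ contradicts maximality. So $M$ is self-dual. It is therefore the Dieudonn\'e module of a principally polarised quotient of $(E^g,4\mu)$.

By Lemma~\ref{lem:one}, it remains to show that an automorphism $\gamma$ of $M$ of finite order is $\pm1$. By Lemma~\ref{lem:int}, it preserves $L$, and hence $\sfF L$. Rename the basis $e_1,\dots,f_g$ as $b_1,\dots,b_{2g}$, write $v=\sum v_ib_i$, and define elements of $W(\F_4)$ by
\[ c=\la e_1,\gamma f_1\ra,\qquad h_{ij}=\la b_i,(\gamma-c)\sfF b_j\ra. \]
Then $h_{11}=0$ and
\[ \sum_{i,j}h_{ij}\,v_iv_j^\sigma=\la v,(\gamma-c)\sfF v\ra\in\la M,M\ra\subseteq4W. \]
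By Lemma~\ref{lem:cubic}, the residues $\bar v_i\bar v_j^{\,2}$ with $(i,j)\ne(1,1)$ are linearly independent over $\F_4$. So all $h_{ij}$ are divisible by $2$. Dividing by $2$ and repeating the argument, we see that they are divisible by $4$. That is,
\begin{equation}\label{eq:four}
(\gamma-c)\,\sfF L\subseteq4L\subseteq2\,\sfF L.
\end{equation}

Thus $\gamma\equiv c\pmod2$ on the lattice $\sfF L$. As $\gamma$ preserves the perfect pairing $\frac12\la\,,\ra$ on $\sfF L$, we get $c^2\equiv1$ and hence $c\equiv1\pmod2$. So $\gamma^2\equiv1\pmod4$ on $\sfF L$, and $\gamma^2=1$ by Lemma~\ref{lem:mink}.

Let $\varepsilon\in\{\pm1\}$ be an eigenvalue of $\gamma$ on $N$. Its eigenspace is stable under $\sfF$ and $\sfF^{-1}$, so it contains a vector of $\sfF L$ which is not in $\sfF^2L=2L$. Applying \eqref{eq:four} to this vector gives $\varepsilon\equiv c\pmod4$. Hence only one eigenvalue occurs, and $\gamma=\pm1$.
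\end{proof}

\begin{remark}
The hypothesis $g\ge5$ is used only to make $Z$ integral in Lemma~\ref{lem:cubic}. For $g=4$, where the conjecture fails \cite[Theorem~7.1]{KY1}, the scheme $Z$ is the cone over the $27$ lines on the Fermat cubic surface.
\end{remark}

\end{document}
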